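\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{The Makai inequality to second order:\\ optimal remainders and maximizing sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Makai inequality bounds the torsional rigidity of a convex set $\Omega\subset\R^n$ in terms of its volume and perimeter. We strengthen it, in every dimension, by a remainder that measures how far $\Omega$ is from being flat, and we estimate the deficit from both sides with optimal exponents. This gives a necessary and sufficient condition for a sequence to be maximizing. We also determine the sharp constants of the remainder along maximizing sequences. In particular, among convex sets whose ratio of width to diameter is $t$, the best Makai constant is $\frac{2n^2}{(n+1)(n+2)}(1-2t^2+o(t^2))$.
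\end{abstract}

\section{Introduction}

Fix $n\ge2$, and let $\K_n$ be the family of non-empty bounded convex open sets in $\R^n$. This paper concerns the behaviour near its supremum of the scale invariant functional
\[
\F(\Omega)=\frac{T(\Omega)P(\Omega)^2}{|\Omega|^3},\qquad \Omega\in\K_n,
\]
where $|\Omega|$ is the volume, $P(\Omega)$ is the perimeter, and
\begin{equation}\label{T}
T(\Omega)=\max_{\phi\in H^1_0(\Omega)}\Big\{2\int_\Omega\phi-\int_\Omega|\nabla\phi|^2\Big\}
\end{equation}
is the torsional rigidity.

The infimum of $\F$ is $1/3$. This is due to P\'olya \cite{Pol} for $n=2$ and to Della Pietra and Gavitone \cite{DPG} in general; quantitative versions are given in \cite{AGS0}. For the supremum, Makai \cite{Mak} found the value $2/3$ in the plane. Briani, Buttazzo and Prinari \cite{BBP} conjectured that in every dimension
\begin{equation}\label{makai}
\F(\Omega)\le M_n:=\frac{2n^2}{(n+1)(n+2)},
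\end{equation}
which is the limit value on flattening cones. The conjecture was proved by Amato, Gavitone and Sannipoli \cite{AGS} and independently by Pisante and Prinari \cite{PP}, who also treat the Poincar\'e--Sobolev constants $\lambda_{p,q}$.

The stability of \eqref{makai} is studied in \cite{AGS}, where the question is traced back to Crasta \cite{Cra}. Write $R_\Omega$ for the inradius and $w_\Omega$ for the minimal width, and set
\[
\delta(\Omega)=1-\frac{\F(\Omega)}{M_n},\qquad
\alpha(\Omega)=\frac{w_\Omega}{\diam\Omega},\qquad
\gamma(\Omega)=n-\frac{P(\Omega)R_\Omega}{|\Omega|}.
\]
It is shown there that $\delta\ge c\,\gamma^n$ and that $\alpha\to0$ along maximizing sequences. The first estimate gives nothing beyond \eqref{makai} on tangential bodies, such as simplices, where $\gamma=0$. The second statement comes with no rate. Moreover, for $n\ge3$ the two conditions $\alpha\to0$ and $\gamma\to0$ do not make a sequence maximizing (Remark \ref{needle}).

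The missing parameter turns out to be
\[
\kappa(\Omega)=\frac{n}{n-1}\,\frac{|\Omega|\,H(\Omega)}{P(\Omega)^2},
\qquad H(\Omega)=\frac{d}{dr}P(\Omega+B_r)\Big|_{r=0^+}.
\]
Thus $H$ is the total mean curvature, and $0<\kappa\le1$ by Minkowski's inequality. In the plane $\kappa=4\pi|\Omega|/P(\Omega)^2$. In general $\kappa$ is comparable to the ratio of the two \emph{smallest} semiaxes of the John ellipsoid, so it is small exactly when $\Omega$ is flat. Our main result is the following improvement of \eqref{makai}.

\begin{theorem}\label{main}
There are constants $c_n,C_n>0$ such that, for every $\Omega\in\K_n$,
\[
M_n\Big(1-C_n\big(\kappa(\Omega)+\gamma(\Omega)\big)\Big)\le\F(\Omega)\le M_n\Big(1-c_n\big(\kappa(\Omega)^2+\gamma(\Omega)^n\big)\Big).
\]
All four exponents are optimal: those on the right cannot be lowered, and those on the left cannot be raised.
\end{theorem}

An immediate consequence is a characterization of the maximizing sequences.

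\begin{cor}\label{iff}
A sequence $\Omega_k\in\K_n$ satisfies $\F(\Omega_k)\to M_n$ if and only if $\kappa(\Omega_k)\to0$ and $\gamma(\Omega_k)\to0$.
\end{cor}

The constant $c_n$ is obtained by compactness and is not explicit. Near the supremum, however, we can compute the best constants. Let $q_n=(n^2+3n-4)/(2n^n)$.

\begin{theorem}\label{sharp}
Every maximizing sequence $\Omega_k\in\K_n$ satisfies
\begin{equation}\label{liminf}
\liminf_{k\to\infty}\frac{\delta(\Omega_k)}{\frac8{\pi^2}\,\kappa(\Omega_k)^2+q_n\,\gamma(\Omega_k)^n}\ge1 .
\end{equation}
Both constants are sharp, even simultaneously: for each $\theta\in[0,\infty]$ there is a maximizing sequence with $\gamma^n/\kappa^2\to\theta$ along which the quotient tends to $1$.
\end{theorem}

In terms of $\alpha$, this gives the following quantitative form of \cite[Theorem 1.2]{AGS}.

\begin{cor}\label{alpha}
There is $c_n'>0$ such that $\F(\Omega)\le M_n(1-c_n'\alpha(\Omega)^2)$ on $\K_n$. Moreover
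\[
\sup\{\F(\Omega):\Omega\in\K_n,\ \alpha(\Omega)=t\}=M_n\big(1-2t^2+o(t^2)\big)\qquad\text{as }t\to0^+.
\]
\end{cor}

Both proofs of \eqref{makai} pass through the inequality $T(\Omega)\le D(\Omega)$, where $D(\Omega)$ is the integral of the squared distance from $\partial\Omega$; see \cite{Mak,Cra,PZ}, and \cite{Per} for a sharp reverse bound. The main new step is to estimate the loss in this inequality.

\begin{theorem}\label{dist}
There are constants $c_n,C_n>0$ such that, for every $\Omega\in\K_n$,
\[
c_n\,\kappa(\Omega)^2\le1-\frac{T(\Omega)}{D(\Omega)}\le C_n\,\kappa(\Omega).
\]
Both exponents are optimal.
\end{theorem}

Several ingredients come from earlier work. The decomposition of a polytope into normal segments is Makai's (see also \cite{CFG,Cra,PZ}); we use it in dual form. The estimates involving $\gamma$ rest on the comparison argument of \cite{AGS,PP}. For sets obtained by flattening a fixed smooth profile, an expansion of $T$ is due to Borisov and Freitas \cite{BF}. Here we need a lower bound for $D-T$ along arbitrary convex sets, which may have steep sides and may degenerate at different rates in different directions. A parameter similar to $\kappa$, the ratio of the first two principal widths, was used by Cont, Leonardi and Saracco for the reverse Cheeger inequality; see the account in \cite{DP}.

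\medskip
\noindent\textbf{Plan of the paper:} Section \ref{sec2} collects notation and preliminary estimates. Section \ref{sec3} proves the inequalities of Theorems \ref{main} and \ref{dist}. Section \ref{sec4} proves Theorem \ref{sharp}, Corollary \ref{alpha} and the optimality of the exponents.

\section{Notation and preliminary results}\label{sec2}

\subsection{Notation and basic facts}

We set $m=n-1$ and write points as $(x,y)\in\R^m\times\R$, with $e_y$ the last coordinate vector. The ball of radius $r$ about the origin is $B_r$, and $\omega_m$ is the volume of the unit ball of $\R^m$. Constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $n$.

We use standard facts on convex bodies from \cite{Sch}. The intrinsic volumes $V_j$ are continuous, monotone under inclusion and under orthogonal projection, and satisfy $V_j(A\times I)=V_j(A)+|I|V_{j-1}(A)$ for an interval $I$, with $V_{-1}=0$. We have $P=2V_{n-1}$ and $H=2\pi V_{n-2}$. For a convex set $A\subset\R^m$ we denote its perimeter in $\R^m$ by $P'(A)=2V_{m-1}(A)$; this equals $2$ if $m=1$. The functionals $T,D,P,H,R_\Omega,|\Omega|$ are monotone and homogeneous, hence continuous on $\K_n$ for the Hausdorff distance.

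The maximizer $u$ in \eqref{T} solves $-\Delta u=1$. Call a field $X\in L^2(\Omega;\R^n)$ \emph{admissible} if $\int_\Omega X\cdot\nabla\phi=\int_\Omega\phi$ for all $\phi\in H^1_0(\Omega)$. Taking $\phi=u$ gives the classical identity
\begin{equation}\label{dual}
\int_\Omega|X|^2-T(\Omega)=\int_\Omega|X-\nabla u|^2 .
\end{equation}

\subsection{The distance function and inner parallel sets}

Let $d=\dist(\cdot,\partial\Omega)$, a concave function on $\Omega$, and put
\[
D=\int_\Omega d^2,\qquad E=D-T,\qquad \delta_1=1-\frac{P^2D}{M_n|\Omega|^3},\qquad\delta_2=\frac ED .
\]
We shall recall below why $\delta_1,\delta_2\in[0,1)$. Since $1-\delta=(1-\delta_1)(1-\delta_2)$, it follows that
\begin{equation}\label{split}
\max\{\delta_1,\delta_2\}\le\delta=\delta_1+\delta_2-\delta_1\delta_2\le\delta_1+\delta_2 .
\end{equation}

Write $R=R_\Omega$ and $P(t)=P(\{d>t\})$. By the Brunn--Minkowski theorem, $P(t)^{1/m}$ is concave and decreasing on $[0,R)$. By the coarea formula, $|\Omega|=\int_0^RP(t)\,dt$ and $D=\int_0^Rt^2P(t)\,dt$. In particular $P(t)\ge P(0)(1-t/R)^m$ and $0\le\gamma<n-1$.

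The next result is essentially contained in \cite[Proposition 4.1]{AGS} and \cite{PP}. We include the proof because we need the asymptotic constant. Define
\[
\Phi(z)=\frac{n(n+1)(n+2)}{2(1-z^n)^3}\int_0^{1-z}t^2(1-t)^m\,dt,\qquad 0\le z<1.
\]
Since $\Phi(0)=1$ and $\int_{1-z}^1t^2(1-t)^m\,dt=z^n/n+O(z^{n+1})$, we have
\begin{equation}\label{Phi}
\Phi(z)=1-q_n(nz)^n+O(z^{n+1})\qquad\text{as }z\to0.
\end{equation}

\begin{prop}\label{profile}
On $\K_n$ we have $c\gamma^n\le\delta_1\le3\gamma/n$, and $\delta_1\ge(q_n-o(1))\gamma^n$ as $\gamma\to0$.
\end{prop}

\begin{proof}
The bound $P(t)\ge P(0)(1-t/R)^m$ gives $1-\delta_1\ge(1-\gamma/n)^3\ge1-3\gamma/n$.

Define $z\in[0,1)$ by $1+z+\dots+z^m=n/(n-\gamma)$, so that $\gamma=nz+O(z^2)$. The function $Q(t)=P(0)(1-(1-z)t/R)^m$ has integral $|\Omega|$ on $(0,R)$. As $P^{1/m}-Q^{1/m}$ is concave and vanishes at $0$, there is $t_0\in[0,R]$ with $(t^2-t_0^2)(P(t)-Q(t))\le0$ on $(0,R)$. Hence $D\le\int_0^Rt^2Q$, which is the inequality $\delta_1\ge1-\Phi(z)$.

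By \eqref{Phi} it remains to check that $\Phi$ stays away from $1$ outside any neighbourhood of $0$. We have $\Phi(1^-)=1/(3M_n)<1$. For $0<z<1$ put $\rho=1-z^n>1-z$. The concave function $((1-t)^n-z^n)^{1/n}$ lies below its tangent line at $t=0$, so
\[
\int_0^{1-z}t^2(1-t)^m\,dt=\frac2n\int_0^{1-z}t\big((1-t)^n-z^n\big)\,dt<\frac2n\int_0^\rho t\rho\Big(1-\frac t\rho\Big)^n dt=\frac{2\rho^3}{n(n+1)(n+2)}.
\]
Thus $\Phi(z)<1$.
\end{proof}

Suppose now that $\Omega$ is a polytope. Up to a null set, $\Omega$ is the disjoint union of the segments $\{p+t\nu:0<t<\ell(p)\}$. Here $p$ lies in a facet, $\nu$ is the inner unit normal of that facet, and $\ell(p)\le R$ is the largest length for which $d=t$ along the segment. In these coordinates the volume element is $dt\,d\mathcal H^{n-1}(p)$ and $\nabla d=\nu$. We extend $\ell$ as a constant along each segment and set
\[
s=\ell-d,\qquad \sigma=s\,\nabla d .
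\]
Integration along the segments shows that $\sigma$ is admissible and that $\int_\Omega s^2=\int_\Omega d^2$. By \eqref{dual},
\begin{equation}\label{E}
E=\int_\Omega|\sigma-\nabla u|^2 .
\end{equation}
Since $\ell-2t$ is the derivative of $t(\ell-t)$, we also have
\begin{equation}\label{parts}
\int_\Omega(s-d)\,\phi=-\int_\Omega s\,d\;\partial_\nu\phi
\end{equation}
for bounded measurable $\phi$ that is uniformly Lipschitz along the segments.

The positivity of $E$ in the next lemma is due to Crasta \cite{Cra}.

\begin{lemma}\label{strict}
For every $\Omega\in\K_n$ with $n\ge2$,
\[
R^2E\ge\int_\Omega\Big(\frac{d^2}2-u\Big)_+^2>0 .
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be a polytope. On a normal segment, $U=\ell t-t^2/2$ satisfies $U\ge d^2/2$, $(U-u)'=(\sigma-\nabla u)\cdot\nu$, and $U=u$ at $t=0$. Hence $\int_0^\ell(U-u)^2\le R^2\int_0^\ell|\sigma-\nabla u|^2$, and \eqref{E} gives the first inequality. It extends to $\K_n$ by approximation with polytopes from inside: the distance functions converge uniformly, and the torsion functions converge boundedly in $L^1$.

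Next, $v=Rd-d^2/2\in H_0^1(\Omega)$ satisfies $-\Delta v=1-(R-d)\Delta d\ge1$ in the sense of distributions. So $v-u$ is superharmonic and nonnegative. Suppose it vanishes somewhere in $\Omega$. Then $u=v$, and the concave function $d$ is harmonic on $\{d<R\}$, hence affine on some ball. As $n\ge2$, some directional derivative of $u$ vanishes on that ball, and by analyticity on all of $\Omega$. This contradicts $u>0$ in $\Omega$ and $u=0$ on $\partial\Omega$. Therefore $u<v=d^2/2$ at any point where $d=R$.
\end{proof}

\subsection{Vertical chords and the flatness parameter}

Let $A\subset\R^m$ be the projection of $\Omega$. Then
\[
\Omega=\{(x,y):x\in A,\ -g(x)<y<f(x)\}
\]
with $f,g$ concave. Put $h=f+g$ and $h_*=\sup h$. Clearly $2R\le h_*$. The sets $\Omega$ and $\Omega+h_*e_y$ are disjoint, and separating them by a hyperplane gives $w_\Omega\le h_*$. By concavity, $\{h>t\}$ contains a translate of $(1-t/h_*)A$ for $0<t<h_*$. Hence
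\begin{equation}\label{cone}
n|\Omega|\ge h_*|A|,
\end{equation}
and equality forces $\{h>t\}$ to be such a translate for almost every $t$.

The vertical counterparts of $u,d,s,\sigma,D$ are
\begin{gather*}
\hat u=\tfrac12(f-y)(y+g),\qquad \hat d=\min\{f-y,\,y+g\},\qquad \hat s=\tfrac h2-\hat d,\\
\hat\sigma=(\partial_y\hat u)\,e_y,\qquad \hat D=\frac1{12}\int_Ah^3 .
\end{gather*}
The field $\hat\sigma$ is admissible, $|\hat\sigma|=\hat s$, and $d\le\hat d$. Each of $\hat u$, $\hat d^{\,2}$, $\hat s^2$ has integral $h^3/12$ along a vertical chord.

By John's theorem, after a similarity we may assume that
\[
\mathcal E\subset\Omega\subset n\mathcal E,\qquad \mathcal E=\Big\{y^2+\sum_{i=1}^m\frac{x_i^2}{a_i^2}<1\Big\},\qquad 1\le a_1\le\dots\le a_m .
\]
We then say that $\Omega$ is in \emph{normal position}, and we put $\eps=1/a_1$ and $J=a_1\cdots a_m$. In this position $|f|,|g|,d\le n$, and $u\le n^2/2$ by comparison with a slab.

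\begin{lemma}\label{geom}
In normal position, $|\Omega|\asymp|A|\asymp D\asymp J$, $P'(A)\asymp\eps J$, $\kappa\asymp\eps$ and $\alpha\le C\eps$. Moreover
\begin{equation}\label{kappa}
P=2|A|\,(1+O(\eps)),\qquad \kappa=\frac{\pi n}{4m}\,\frac{|\Omega|P'(A)}{|A|^2}\,(1+O(\eps)).
\end{equation}
\end{lemma}

\begin{proof}
Comparison with boxes shows that $V_j(A)$ is comparable to the product of the $j$ largest $a_i$. Since $\Omega\subset A\times(-n,n)$, for $j\le m$ we get
\[
V_j(A)\le V_j(\Omega)\le V_j(A)+2nV_{j-1}(A)\le(1+C\eps)V_j(A).
\]
The cases $j=m$ and $j=m-1$ give \eqref{kappa} and $\kappa\asymp\eps$. Finally, $d\ge1/2$ on $\mathcal E/2$, $w_\Omega\le2n$, and $\diam\Omega\ge2a_m$.
\end{proof}

\begin{lemma}\label{vertical}
In normal position,
\[
E\le\hat D-T=\int_\Omega|\hat\sigma-\nabla u|^2\le C\eps J .
\]
\end{lemma}

\begin{proof}
The first inequality follows from $d\le\hat d$, and the equality from \eqref{dual}. Let $\rho=\dist(x,\partial A)$ and $\eta=\min\{1,\rho\}$. By concavity $|\nabla f|,|\nabla g|\le2n/\rho$. Hence $\phi=\eta\hat u$ belongs to $H_0^1(\Omega)$, and $|\nabla_x\phi|\le C\min\{1,1/\rho\}$. The level sets of $\rho$ have $\mathcal H^{m-1}$-measure at most $P'(A)$. So \eqref{T} gives
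\[
T\ge\frac1{12}\int_A(2\eta-\eta^2)h^3-C\int_A\min\{1,\rho^{-2}\}\ge\hat D-CP'(A).\qedhere
\]
\end{proof}

\section{Proof of the improved Makai inequality}\label{sec3}

We bound $E$ from below, first for sets that do not flatten and then for sets that do.

\begin{prop}\label{nonflat}
If $\Omega_k$ are in normal position and $E(\Omega_k)/J_k\to0$, then $\eps_k\to0$.
\end{prop}

\begin{proof}
Suppose not. Along a subsequence, there is $r\ge1$ such that $a_{i,k}$ is bounded for $i\le r$ and diverges for $i>r$. Let $L_k$ multiply $x_i$ by $a_{i,k}$ for $i>r$ and fix the other coordinates. By Blaschke's theorem we may assume that $G_k=L_k^{-1}\Omega_k$ converges to some $G\in\K_n$. Then $(1-\eta_k)G\subset G_k\subset(1+\eta_k)G$ with $\eta_k\to0$.

Let $G^\zeta\subset\R^{r+1}$ be the slice of $G$ at $\zeta=(x_{r+1},\dots,x_m)$. If $r=m$, the integrals in $\zeta$ below are omitted. Dropping the derivatives with respect to $\zeta$ in \eqref{T} gives
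\[
\frac{T(\Omega_k)}{\det L_k}\le\int T(G_k^\zeta)\,d\zeta\le(1+\eta_k)^{n+2}\int T(G^\zeta)\,d\zeta .
\]
Let $p\in G$ lie in the slice $G^\zeta$, and let $t<\dist(p,\partial G^\zeta)$. The closed ball of radius $t$ about $p$ in this slice is a compact subset of $G$. So $p+L_k^{-1}B_t\subset G_k$ for large $k$, and therefore
\begin{equation}\label{slice}
\liminf_k\dist(L_kp,\partial\Omega_k)\ge\dist(p,\partial G^\zeta).
\end{equation}
By Fatou's lemma, and Lemma \ref{strict} in dimension $r+1\ge2$,
\[
\liminf_k\frac{E(\Omega_k)}{\det L_k}\ge\int E(G^\zeta)\,d\zeta>0 .
\]
Since $J_k/\det L_k$ is bounded, this is a contradiction.
\end{proof}

The flat case rests on two inequalities. The first will exclude vertical sides in the limit. The second localizes $E$ away from the rim of $\Omega$.

\begin{lemma}\label{two}
Let $\Omega$ be a polytope and $\nu=\nabla d$.

\noindent{\rm(a)} For every smooth divergence-free field $W$ on $\R^n$,
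\[
\Big|\int_\Omega s\,d\;\nu\cdot(\nabla W)\nu\Big|\le E^{1/2}\,\|W\|_{L^2(\Omega)} .
\]
{\rm(b)} For every smooth function $\chi=\chi(x)$ with $0\le\chi\le1$,
\[
E\ge\int_\Omega\chi\big(|\nabla_xu|^2-\hat d^{\,2}|\nabla_xd|^2\big)+\int_\Omega\big(2u-d(d+s)\big)\,s\,\nabla_xd\cdot\nabla_x\chi .
\]
\end{lemma}

\begin{proof}
(a) The field $W$ is orthogonal to the gradients of $u$ and $d^2/2$, which belong to $H_0^1(\Omega)$. By \eqref{parts},
\[
\int_\Omega(\sigma-\nabla u)\cdot W=\int_\Omega(s-d)\,\nu\cdot W=-\int_\Omega s\,d\;\nu\cdot(\nabla W)\nu .
\]
Now apply the Cauchy--Schwarz inequality and \eqref{E}.

(b) Test the admissibility of $\sigma$ and $\hat\sigma$ with $\chi u$. Since $\hat\sigma\cdot\nabla\chi=0$ and $\int\chi\hat s^2=\int\chi\hat d^{\,2}$, we get
\[
\int_\Omega\chi|\sigma-\nabla u|^2=\int_\Omega\chi|\hat\sigma-\nabla u|^2+\int_\Omega\chi(s^2-\hat d^{\,2})+2\int_\Omega u\,\sigma\cdot\nabla\chi .
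\]
The left side is at most $E$, and $|\hat\sigma-\nabla u|\ge|\nabla_xu|$. Formula \eqref{parts} with $\phi=\ell\chi$ gives
\[
\int_\Omega\chi(s^2-d^2)=-\int_\Omega d(d+s)\,\sigma\cdot\nabla\chi .
\]
Finally, the vertical segment of half-length $\hat d$ centred at a point of $\Omega$ does not cross the hyperplane of the nearest facet. Thus $d\ge\hat d\,|\nu\cdot e_y|$, that is, $d^2-\hat d^{\,2}\ge-\hat d^{\,2}|\nabla_xd|^2$. Combining these facts proves (b).
\end{proof}

Let now $\Omega_k$ be polytopes in normal position with $\eps_k\to0$. Introduce the variables $\xi_i=x_i/a_{i,k}$, and let $K_k$ be the image of $\Omega_k$ in the variables $(\xi,y)$. Then $B_1\subset K_k\subset B_n$. Put $b_{i,k}=a_{1,k}/a_{i,k}$ and $S_k=\diag(b_{1,k},\dots,b_{m,k})$, so that
\[
\nabla_x=\eps_kS_k\nabla_\xi,\qquad dx=J_k\,d\xi .
\]
Passing to a subsequence, we may assume that
\begin{equation}\label{setup}
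K_k\to K\in\K_n,\qquad S_k\to S=\diag(b_1,\dots,b_m),\qquad \frac{E(\Omega_k)}{\eps_k^2J_k}\to\lambda\in[0,\infty].
\end{equation}
Note that $b_1=1$, while the other $b_i$ may vanish. In this setting $A,f,g,h,\hat u,\hat d,\hat s$ refer to $K$, the same symbols with index $k$ refer to $K_k$, and $\partial_i=\partial/\partial\xi_i$.

\begin{prop}\label{flat}
Assume \eqref{setup} with $\lambda<\infty$. Then $\partial_i(h^3\mathbf 1_A)\in L^2(\R^m)$ whenever $b_i>0$, and
\[
\lambda\ge\frac1{24}\int_Ah^3|S\nabla h|^2>0 .
\]
\end{prop}

\begin{proof}
Let $u_k,d_k,s_k$ be the functions $u,d,s$ of $\Omega_k$, written in the variables $(\xi,y)$ and extended by zero. They are uniformly bounded, and $|K_k\triangle K|\to0$.

\emph{Step 1: convergence.} We have $f_k\to f$ and $g_k\to g$ in $A$. So $\hat u_k,\hat d_k,\hat s_k$ converge boundedly and almost everywhere to $\hat u,\hat d,\hat s$. By Lemma \ref{vertical} and the Poincar\'e inequality on vertical chords, $u_k-\hat u_k\to0$ in $L^2$. On $\Omega_k$ we have $|s-\hat s|\le|\sigma-\nabla u|+|\nabla u-\hat\sigma|$. Hence \eqref{E} and Lemma \ref{vertical} give $s_k-\hat s_k\to0$ in $L^2$. Thus
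\[
u_k\to\hat u,\qquad s_k\to\hat s\qquad\text{in }L^2(\R^n).
\]
The argument for \eqref{slice}, applied to vertical chords, gives $\liminf d_k\ge\hat d$ in $K$. Also $d_k\le\hat d_k$. Therefore $d_k\to\hat d$ in $K$, and by concavity $\nabla d_k\to\nabla\hat d$ almost everywhere in $K$.

Near almost every point of $K_k$, the function $d_k$ coincides with an affine function that is nonnegative on $K_k$ and whose $y$-derivative lies in $[-1,1]$. Since $d_k\le n$ and $|y|<n$ on $K_k$, it follows that
\begin{equation}\label{slope}
|\nabla_\xi d_k|\le3n/\dist(\xi,\partial A_k).
\end{equation}

\emph{Step 2: the limit has no vertical sides in the directions with $b_i>0$.} Given $\psi\in C_c^\infty(\R^m)$, apply Lemma \ref{two}(a) on $\Omega_k$ with the divergence-free field
\[
W=\psi(\xi)\,e_i-\eps_kb_{i,k}\,y\,\partial_i\psi(\xi)\,e_y .
\]
The Jacobian of $W$ with respect to $(x,y)$, divided by $\eps_k$, is bounded on $\Omega_k$. Its $yy$ entry is $-b_{i,k}\partial_i\psi$. The horizontal part of the unit vector $\nu$ is $\eps_kS_k\nabla_\xi d_k$, which tends to $0$ almost everywhere in $K$. Divide the inequality by $\eps_kJ_k$ and let $k\to\infty$. Since $\int\hat s\hat d\,dy=h^3/24$, we obtain
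\[
\frac{b_i}{24}\Big|\int_Ah^3\,\partial_i\psi\Big|\le\lambda^{1/2}\Big(\int_Ah\,\psi^2\Big)^{1/2}.
\]
If $b_i>0$, this proves $\partial_i(h^3\mathbf 1_A)\in L^2(\R^m)$. In particular, $h$ tends to $0$ at both ends of almost every chord of $A$ parallel to $e_i$. Since $b_1=1$ and $h>0$ in $A$, it also follows that $\int_Ah^3|S\nabla h|^2>0$.

\emph{Step 3: the interior contribution.} Let $\chi\in C_c^\infty(A)$ with $0\le\chi\le1$. Apply Lemma \ref{two}(b) on $\Omega_k$ with $\chi(\xi)$, and divide by $\eps_k^2J_k$. The integrals $\int\chi(\partial_iu_k)^2$ are lower semicontinuous under $L^2$ convergence. All the other integrals converge, by Step 1 and \eqref{slope}. As $2\hat u-\hat d(\hat d+\hat s)=\hat d\hat s$, we find
\[
\lambda\ge\sum_{i=1}^mb_i^2\int_K\Big[\chi\big((\partial_i\hat u)^2-\hat d^{\,2}(\partial_i\hat d)^2\big)+\hat d\,\hat s^2\,\partial_i\hat d\,\partial_i\chi\Big].
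\]
Put $p=\partial_if$ and $q=\partial_ig$, so that $p+q=\partial_ih$. Integration along a vertical chord gives
\begin{equation}\label{chord}
\begin{gathered}
\int(\partial_i\hat u)^2\,dy=\frac{h^3}{12}(p^2+pq+q^2),\qquad
\int\hat d^{\,2}(\partial_i\hat d)^2\,dy=\frac{h^3}{24}(p^2+q^2),\\
\int\hat d\,\hat s^2\,\partial_i\hat d\,dy=\frac{h^4}{192}(p+q).
\end{gathered}
\end{equation}
Consequently
\begin{equation}\label{local}
\begin{aligned}
\lambda&\ge\sum_ib_i^2\int_A\Big[\frac1{24}\,\chi h^3(\partial_ih)^2+\frac1{192}\,h^4\,\partial_ih\,\partial_i\chi\Big]\\
&=\sum_ib_i^2\int_A\Big[\frac1{48}\,\chi h^3(\partial_ih)^2+\frac1{192}\,\partial_ih\,\partial_i(h^4\chi)\Big].
\end{aligned}
\end{equation}

\emph{Step 4: removing the cutoff.} Fix $i$ with $b_i>0$. Let $I$ be a chord of $A$ parallel to $e_i$ such that $h$ tends to $0$ at both ends. On $I$, the distribution $\mu=-h''$ is a nonnegative measure, and
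\[
\int_Ih'(h^4\chi)'=\int_Ih^4\chi\,d\mu .
\]
For almost all $t_1<t_2$ close to the two ends of $I$ we have $h'(t_1)\ge0\ge h'(t_2)$. Hence
\[
\int_{(t_1,t_2)}h^4\,d\mu=4\int_{t_1}^{t_2}h^3(h')^2-\big[h^4h'\big]_{t_1}^{t_2}\ge4\int_{t_1}^{t_2}h^3(h')^2 .
\]
Now let $\chi$ increase to $1$ in \eqref{local}. By Step 2, Fubini's theorem and monotone convergence,
\[
\lambda\ge\Big(\frac1{48}+\frac4{192}\Big)\sum_ib_i^2\int_Ah^3(\partial_ih)^2=\frac1{24}\int_Ah^3|S\nabla h|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the inequalities in Theorems \ref{dist} and \ref{main}]
By Lemma \ref{geom}, Theorem \ref{dist} amounts to the bounds $c\eps^2J\le E\le C\eps J$ in normal position. The upper bound is in Lemma \ref{vertical}.

Suppose the lower bound fails. By continuity there are polytopes along which $\delta_2/\kappa^2\to0$. In normal position they satisfy $E(\Omega_k)/(\eps_k^2J_k)\to0$. Proposition \ref{nonflat} gives $\eps_k\to0$. Then a subsequence satisfies \eqref{setup} with $\lambda=0$, contradicting Proposition \ref{flat}.

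Thus $c\kappa^2\le\delta_2\le C\kappa$. Together with Proposition \ref{profile} and \eqref{split}, this gives
\[
c(\kappa^2+\gamma^n)\le\delta\le C(\kappa+\gamma).\qedhere
\]
\end{proof}

\section{Optimizing sequences and sharp constants}\label{sec4}

Along a maximizing sequence the limit profile $h$ is a cone. This allows us to compare the integral in Proposition \ref{flat} with $\kappa$ exactly.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Omega_k$ be maximizing. Then $\kappa,\gamma,\delta_1,\delta_2$ tend to $0$, and $\delta=(1+o(1))(\delta_1+\delta_2)$. By Proposition \ref{profile}, inequality \eqref{liminf} follows once we show that
\begin{equation}\label{goal}
\liminf_k\frac{\delta_2(\Omega_k)}{\kappa(\Omega_k)^2}\ge\frac8{\pi^2}.
\end{equation}
We may assume that the lower limit is a finite limit. By continuity, we may also assume that the $\Omega_k$ are polytopes in normal position. After passing to a subsequence, \eqref{setup} holds with $\lambda<\infty$.

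\emph{Step 1: the limit profile.} By \eqref{kappa} and the bound $2R\le\sup h_k$,
\[
n-\gamma(\Omega_k)\le(1+O(\eps_k))\,\frac{|A_k|\sup h_k}{|K_k|}.
\]
Since $K_k\subset(1+o(1))K$, we get $n|K|\le h_*|A|$. So equality holds in \eqref{cone}, and $\{h>t\}$ is a translate of $(1-t/h_*)A$ for almost every $t\in(0,h_*)$. In particular
\begin{equation}\label{h3}
\int_Ah^3=|A|\int_0^{h_*}3t^2\Big(1-\frac t{h_*}\Big)^m dt=\frac{6\,m!}{(m+3)!}\,h_*^3|A| .
\end{equation}

\emph{Step 2: the limit of $\delta_2/\eps^2$.} Let $\nu_A$ be the unit normal to $\partial A$, and put
\[
P_S(A)=\int_{\partial A}|S\nu_A|\,d\mathcal H^{m-1},\qquad \Gamma=\frac{h_*P_S(A)}{m|A|}>0 .
\]
The function $v=h^4\mathbf 1_A$ has bounded variation, because it is bounded and its superlevel sets are convex subsets of $A$. The coarea formula \cite[Theorem 3.40]{AFP} shows that the measure $S\nabla v$ has total variation $\int_0^\infty P_S(\{v>t\})\,dt$. (For invertible $S$ this is a linear change of variables. In general, apply it to $S+\eta\,\mathrm{Id}$ and let $\eta\downarrow0$.)

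Since $v=(h^3\mathbf 1_A)^{4/3}$, Proposition \ref{flat} shows that $S\nabla v$ is absolutely continuous. So it does not charge $\partial A$, and
\[
\int_Ah^3|S\nabla h|=P_S(A)\int_0^{h_*}t^3\Big(1-\frac t{h_*}\Big)^{m-1}dt=\frac{6\,(m-1)!}{(m+3)!}\,h_*^4P_S(A)=\Gamma\int_Ah^3,
\]
by \eqref{h3}. The Cauchy--Schwarz inequality then gives $\int_Ah^3|S\nabla h|^2\ge\Gamma^2\int_Ah^3$. As $d_k\to\hat d$ boundedly, $D(\Omega_k)/J_k\to\frac1{12}\int_Ah^3$. Proposition \ref{flat} now yields
\[
\lim_k\frac{\delta_2(\Omega_k)}{\eps_k^2}\ge\frac{\Gamma^2}2 .
\]

\emph{Step 3: the limit of $\kappa/\eps$.} The projection of $\Omega_k$ has volume $J_k|A_k|$ and perimeter $\eps_kJ_kP_{S_k}(A_k)$. By the weak continuity of surface area measures, $P_{S_k}(A_k)\to P_S(A)$. Hence \eqref{kappa} and $n|K|=h_*|A|$ give
\[
\lim_k\frac{\kappa(\Omega_k)}{\eps_k}=\frac{\pi n}{4m}\,\frac{|K|P_S(A)}{|A|^2}=\frac\pi4\,\Gamma .
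\]
Together with Step 2, this proves \eqref{goal}.

\emph{Step 4: sharpness.} Consider the truncated double cones
\[
\Omega_{\tau,z}=\big\{(x,y):|x|<1,\ |y|<\tau\min\{1-|x|,\,1-z\}\big\},\qquad\tau>0,\quad 0\le z<1,
\]
and let $(\tau,z)\to(0,0)$. We have
\begin{gather*}
|\Omega_{\tau,z}|=\frac{2\tau\omega_m}{n}(1-z^n),\qquad P=2\omega_m\big(z^m+(1-z^m)\sqrt{1+\tau^2}\big),\\
R=\tau\min\big\{1-z,\,(1+\tau^2)^{-1/2}\big\}.
\end{gather*}
The sets converge to the unit ball of $\R^m\times\{0\}$, so $H\to\pi m\omega_m$. It follows that $\kappa=\frac\pi2\tau(1+o(1))$ and $\gamma=nz+O(z^2+\tau^2)$. In particular $\gamma^n=(nz)^n+o(z^n+\tau^2)$.

Here $f=g=h/2$, $|\nabla h|\le2\tau$ and $\hat u\in H_0^1(\Omega_{\tau,z})$. Testing \eqref{T} with $\hat u$ and using the first formula in \eqref{chord}, we get
\[
T\ge\hat D-\frac1{16}\int_Ah^3|\nabla h|^2\ge(1-3\tau^2)\hat D .
\]
Moreover $\hat D=2\tau^3\omega_m\int_0^{1-z}t^2(1-t)^m\,dt$, so that $(2\omega_m)^2\hat D/|\Omega_{\tau,z}|^3=M_n\Phi(z)$. Also $P^2=(2\omega_m)^2(1+\tau^2+o(\tau^2))$. By \eqref{Phi},
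\begin{equation}\label{example}
\delta(\Omega_{\tau,z})\le2\tau^2+q_n(nz)^n+o(\tau^2+z^n)=(1+o(1))\Big(\frac8{\pi^2}\kappa^2+q_n\gamma^n\Big).
\end{equation}
So the quotient in \eqref{liminf} tends to $1$. Any limit $\theta$ of $\gamma^n/\kappa^2$ is obtained by a suitable choice of $z^n/\tau^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alpha}]
The first assertion follows from Theorem \ref{main} and the bound $\alpha\le C\kappa$ of Lemma \ref{geom}.

For $\tau\le1$ we have $\alpha(\Omega_{\tau,0})=\tau/\sqrt{1+\tau^2}$. By \eqref{example}, the supremum is therefore at least $M_n(1-2t^2+o(t^2))$. In particular, sets that almost attain it form a maximizing sequence as $t\to0$.

For any set in normal position, the isoperimetric and isodiametric inequalities in $\R^m$ give $P'(A)\ge2m|A|/\diam\Omega$. Also $n|\Omega|\ge w_\Omega|A|$, by \eqref{cone}. Thus \eqref{kappa} yields $\kappa\ge\frac\pi2\alpha\,(1-C\eps)$. Along a maximizing sequence $\eps\to0$, so Theorem \ref{sharp} gives $\delta\ge(2-o(1))\alpha^2$.
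\end{proof}

\begin{proof}[Optimality of the exponents in Theorems \ref{main} and \ref{dist}]
Estimate \eqref{example} with $z=0$ gives $\delta_2\le\delta\le C\kappa^2$. With $\tau^2=o(z^n)$ it gives $\delta\le C\gamma^n$. So the exponents $2$ and $n$ cannot be lowered.

Next consider, for large $a$, the simplex
\[
\Sigma_a=\{x_1>0,\dots,x_m>0,\ y>0,\ y+(x_1+\dots+x_m)/a<1\}.
\]
It has $\gamma=0$, and comparison with boxes gives $\kappa\asymp1/a$ and $D\asymp a^m$. The function
\[
V=\frac12\,y(1-y)-\frac1{4\pi}\,e^{-\pi x_1}\sin(\pi y)
\]
solves $-\Delta V=1$ and is nonnegative on $\{x_1\ge0,\ 0\le y\le1\}$. Hence $u\le V$ in $\Sigma_a$. Fix a small $\eta=\eta(n)>0$ and consider the box
\[
|x_1-\tfrac12|<\eta,\qquad|y-\tfrac12|<\eta,\qquad \eta a<x_i<2\eta a\quad(2\le i\le m).
\]
For large $a$ this box lies in $\Sigma_a$, and on it $d\ge\frac12-2n\eta$. There
\[
\frac{d^2}2-u\ge\frac{e^{-\pi/2}}{4\pi}-C\eta\ge c .
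\]
Lemma \ref{strict} gives $E\ge ca^{m-1}$, so $\delta\ge\delta_2\ge c\kappa$. Thus the exponent $1$ of $\kappa$ cannot be raised.

Finally, fix a small $t>0$, let $\varphi=t+(1-t)(1-|x|)$, and consider the sets $\{|x|<1,\ |y|<\tau\varphi(x)\}$. Denote means over $\{|x|<1\}$ by $\langle\cdot\rangle$. Then
\[
\langle\varphi\rangle=\frac{1+mt}n,\qquad\langle\varphi^3\rangle=\frac{6(1+mt)}{n(n+1)(n+2)}+O(t^2).
\]
As $\tau\to0$ we have $P\to2\omega_m$ and $R/\tau\to1$. So $\kappa\to0$ and $\gamma\to nmt/(1+mt)$. Since $T\le\hat D$,
\[
\limsup_{\tau\to0}\F\le\frac{\langle\varphi^3\rangle}{3\langle\varphi\rangle^3}=M_n\big(1-2mt+O(t^2)\big).
\]
Letting $t\to0$ shows that the exponent $1$ of $\gamma$ cannot be raised.
\end{proof}

\begin{remark}\label{needle}
Let $n\ge3$ and $\tau\to\infty$. The double cones $\Omega_{\tau,0}$ satisfy $\gamma=0$ and $\alpha\to0$, while comparison with boxes gives $\kappa\asymp1$. By Theorem \ref{main} they are not maximizing. So $\kappa$ cannot be replaced by $\alpha$ in Corollary \ref{iff}, except in the plane, where $\kappa\asymp\alpha$.
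\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS0} V. Amato, N. Gavitone, R. Sannipoli, \emph{On the optimal sets in P\'olya and Makai type inequalities}, arXiv:2410.06858.

\bibitem{AGS} V. Amato, N. Gavitone, R. Sannipoli, \emph{The Makai inequality in higher dimensions: qualitative and quantitative aspects}, arXiv:2604.14000.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BF} D. Borisov, P. Freitas, \emph{Asymptotics for the expected lifetime of Brownian motion on thin domains in $\R^n$}, J. Theoret. Probab. 26 (2013); arXiv:0909.5516.

\bibitem{BBP} L. Briani, G. Buttazzo, F. Prinari, \emph{Some inequalities involving perimeter and torsional rigidity}, Appl. Math. Optim. 84 (2021).

\bibitem{Cra} G. Crasta, \emph{Estimates for the energy of the solutions to elliptic Dirichlet problems on convex domains}, Proc. Roy. Soc. Edinburgh Sect. A 134 (2004).

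\bibitem{CFG} G. Crasta, I. Fragal\`a, F. Gazzola, \emph{A sharp upper bound for the torsional rigidity of rods by means of web functions}, Arch. Ration. Mech. Anal. 164 (2002), 189--211.

\bibitem{DP} F. Della Pietra, \emph{An optimal inequality between nonlinear eigenvalues in convex sets}, arXiv:2610.25162.

\bibitem{DPG} F. Della Pietra, N. Gavitone, \emph{Sharp bounds for the first eigenvalue and the torsional rigidity related to some anisotropic operators}, Math. Nachr. 287 (2014).

\bibitem{Mak} E. Makai, \emph{On the principal frequency of a membrane and the torsional rigidity of a beam}, in Studies in Mathematical Analysis and Related Topics, Stanford University Press, 1962.

\bibitem{Per} M. A. Perelmuter, \emph{A sharp lower bound for torsional rigidity of convex domains}, arXiv:2610.39666.

\bibitem{PP} G. Pisante, F. Prinari, \emph{Sharp Makai-type inequalities for the best Poincar\'e--Sobolev constants}, arXiv:2604.11973.

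\bibitem{Pol} G. P\'olya, \emph{Two more inequalities between physical and geometrical quantities}, J. Indian Math. Soc. 24 (1960).

\bibitem{PZ} F. Prinari, A. C. Zagati, \emph{On the sharp Makai inequality}, J. Convex Anal. 31 (2024).

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
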